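\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\title[The completion formula for derived Hochschild cohomology]{A short proof of the completion formula for derived Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\RHom}{\opn{RHom}}
\newcommand{\Cone}{\opn{Cone}}
\newcommand{\Tel}{\mathrm{Tel}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\LL}{\mathrm{L}\Lambda}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\lot}{\otimes^{\mathrm{L}}}
\newcommand{\wh}{\widehat}
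\newcommand{\wt}{\widetilde}
\renewcommand{\k}{\Bbbk}
\renewcommand{\a}{\mathfrak{a}}

\begin{document}

\begin{abstract}
Shaul proved that, under weak proregularity hypotheses, the derived completion of the derived Hochschild cohomology of an adic algebra can be computed over the completed enveloping algebra. We give a short proof of this theorem in its full generality, starting from the definition of weak proregularity. The proof uses neither the telescope formula for derived completion, nor the MGM equivalence, nor Greenlees-May duality. Instead, both sides are shown to have the same universal property with respect to one finite Koszul complex. The companion theorem for Hochschild homology follows by the same method.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Throughout, rings are commutative, and DG-algebras are non-positive and super-commutative. The derived category of a DG-algebra $S$ is written $\D(S)$. For a finitely generated ideal $I$ of degree $0$ elements, the completion functor $\Lambda_I$ and the torsion functor $\Gamma_I$ are applied to DG $S$-modules degreewise. Their derived functors $\LL_I$ and $\RG_I$ are defined by K-projective and K-injective resolutions over $S$. They take values in $\D(\Lambda_I S)$, and by restriction in $\D(S)$. An object $X$ is cohomologically complete if the canonical map $\tau_X:X\to\LL_I X$ is an isomorphism.

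Let $A$ be an algebra over a ring $\k$. A K-flat resolution of $A$ is a factorization $\k\to\wt A\to A$ in which the DG-algebra $\wt A$ is K-flat over $\k$ and the second map is a quasi-isomorphism. It is internally flat if $\wt A$ is also K-flat over $\wt A^0$. For $M,N\in\D(A)$, the derived Hochschild cohomology complex is
\[
\RHom_{A\lot_\k A}(A,M\lot_\k N):=\RHom_{\wt A\otimes_\k\wt A}(A,M\lot_\k N)\in\D(A).
\]
The notation is justified by \cite[Theorem 3.2]{AILN}, according to which the right side does not depend on the resolution.

If $A$ is an adic ring such as $\k[[t]]$, the enveloping algebra is seldom noetherian, whereas its completion often is. The main theorem of \cite{Sh1} (Theorems 0.5 and 3.7 there) allows one to pass from the first to the second.

\begin{thm}[Shaul]\label{thm-main}
Suppose the $\k$-algebra $A$ is complete with respect to a finitely generated weakly proregular ideal $\a$. Choose an internally flat K-flat resolution $\k\to\wt A\to A$, and a weakly proregular ideal $I$ of $(\wt A\otimes_\k\wt A)^0$ whose image in $A$ is $\a$. Then there is an isomorphism
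\[
\LL_\a\RHom_{A\lot_\k A}(A,M\lot_\k N)\cong
\RHom_{\Lambda_I(\wt A\otimes_\k\wt A)}\bigl(A,\LL_I(M\lot_\k N)\bigr)
\]
of cohomologically complete objects of $\D(A)$, natural in $M,N\in\D(A)$.
\end{thm}

We prove this in Section 3. The earlier proofs known to us, of this theorem and of its variants, pass through the formula
\begin{equation}\label{eqn-tel}
\LL_I X\cong\Hom(\Tel,X),
\end{equation}
where $\Tel$ is the telescope complex. This formula is itself a substantial theorem; see \cite{GM1,AJL} and \cite[Corollary 5.25]{PSY}. In \cite{Sh1}, the formula and the MGM equivalence are imported from \cite{PSY}, extended to DG-algebras, and then used to change rings. The treatment of the flat case in \cite{Sh2} lifts (\ref{eqn-tel}) to the completed ring by means of a DG-algebra resolution of the completion map. The comparison theorem of \cite{Sh4}, which concerns a derived completion of the enveloping algebra, also builds on (\ref{eqn-tel}). So does the work of Pol and Williamson \cite{PW} on change of rings for complete complexes.

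Our proof needs no formula for $\LL_I$, and no derived torsion. Let $K$ be the Koszul complex on a set of generators of $I$. We check two facts about ordinary completion.
\begin{enumerate}
\item[(a)] If $I$ is weakly proregular and $P$ is K-flat, then $K\otimes P\to K\otimes\Lambda_IP$ is a quasi-isomorphism (Proposition \ref{prop-koszul}).
\item[(b)] If $K\otimes N$ is acyclic, then every morphism $N\to\Lambda_IP$ in the derived category is zero (Lemma \ref{lem-local}).
\end{enumerate}
Together they characterize $\LL_I$ by a universal property. Fact (b) requires no weak proregularity or flatness, so it holds equally over the completed algebra. For this reason the change of rings costs only one chain of adjunctions, displayed in (\ref{eqn-chain}). The only outside input is the basic formalism of resolutions and derived adjunctions \cite{Sp,Ke}.

The ingredients have the following sources. The universal property is that of a Bousfield localization \cite{Bo}, a view of completion developed in \cite{GM2,DG}. Fact (b) is a form of the familiar statement that complexes of complete modules are derived complete; compare \cite{PW,Ye}. Fact (a) is also known. With the infinite dual Koszul complex in place of $K$ it appears in \cite[Section 3]{Sh3}, where it is traced to \cite{AJL} and deduced from (\ref{eqn-tel}) and the MGM equivalence. That section also contains a two-out-of-three argument close to the one in Proposition \ref{prop-univ}(2) below. We prove (a) directly, using Grothendieck's device of detecting pro-zero systems with injective modules \cite[Lemma 2.4]{Gr}. Our contribution is this direct route, and the observation that (a) and (b) suffice.

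The whole proof of Theorem \ref{thm-main} consists of Lemma \ref{lem-inj}, Proposition \ref{prop-koszul}, Section 2, and the first two proofs of Section 3. The remaining statements are not used in it. They recover further results of \cite{Sh1}: weak proregularity in enveloping algebras (Proposition \ref{prop-wpr}), the noetherian applications (Corollaries \ref{cor-noeth} and \ref{cor-field}), the MGM equivalence and Greenlees-May duality over DG-algebras (Theorem \ref{thm-mgm}), and the formula for Hochschild homology (Theorem \ref{thm-homology}).

\section{Weakly proregular ideals and Koszul equivalences}

Fix a ring $R$ and an ideal $I=(a_1,\dots,a_r)$. Unadorned $\otimes$ and $\Hom$ are over $R$. Put
\[
K=\bigotimes_{i=1}^r\bigl(R\xrightarrow{a_i}R\bigr),\qquad
C=\bigotimes_{i=1}^r\bigl(R\to R[a_i^{-1}]\bigr),
\]
in degrees $-r,\dots,0$ and $0,\dots,r$ respectively. The Koszul complex $K$ is finite free, and its dual $K^\vee$ is isomorphic to $K[-r]$. For a module $M$ one has $H^0(C\otimes M)=\Gamma_IM$. For any complex $X$ the cohomology of $C\otimes X$ is $I$-torsion, because each $C[a_i^{-1}]$ is contractible.

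\begin{dfn}
The ideal $I$ is \textbf{weakly proregular} if $H^j(C\otimes J)=0$ for all $j>0$ and all injective $R$-modules $J$.
\end{dfn}

The choice of generators is irrelevant: appending a generator $b\in I$ only extends $C\otimes J$ by a shift of the acyclic complex $(C\otimes J)[b^{-1}]$. In \cite{Sh1} the condition is written with $\Tel$ in place of $C$. It is the same condition, since $\Tel$ is a bounded free resolution of the bounded flat complex $C$.

\begin{dfn}
A complex of $R$-modules $N$ is \textbf{null} if $K\otimes N$ is acyclic. A morphism $f$ is a \textbf{Koszul equivalence} if its cone is null, that is, if $K\otimes f$ is bijective on cohomology.
\end{dfn}

\begin{lem}\label{lem-inj}
Let $I$ be weakly proregular, and let $E$ be a K-injective complex of $R$-modules. Then $\Gamma_IE\to C\otimes E$ is a quasi-isomorphism, and $\Gamma_IE\to E$ is a Koszul equivalence.
\end{lem}
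\begin{proof}
A K-injective resolution of $E$ with injective terms is homotopy equivalent to $E$, so we may assume that $E$ has injective terms. By weak proregularity, the finite sequence of complexes
\[
0\to\Gamma_IE\to E\to C^1\otimes E\to\dots\to C^r\otimes E\to0
\]
is exact. This gives the first claim. For $p>0$, the complex $C^p\otimes E$ is a direct sum of complexes on each of which some $a_i$ is invertible, so it is null. This gives the second.
\end{proof}

If $Y_1\leftarrow Y_2\leftarrow\cdots$ is a tower of surjections of complexes or DG-modules, there is an exact sequence
\begin{equation}\label{eqn-milnor}
0\to\varprojlim Y_n\to\prod_nY_n\xrightarrow{1-s}\prod_nY_n\to0,
\end{equation}
where $s$ is given by the transition maps.

\begin{prop}\label{prop-koszul}
Let $I$ be weakly proregular, and let $P$ be a K-flat complex of $R$-modules. Then $P\to\Lambda_IP$ is a Koszul equivalence.
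\end{prop}
\begin{proof}
The complexes $Y_n=K\otimes\Cone(P\to P/I^nP)$ form a tower of surjections with limit $K\otimes\Cone(P\to\Lambda_IP)$. We must show that this limit is acyclic.

Let $J$ be an injective module. Since $P$ is K-flat, $E=\Hom(P,J)$ is K-injective. Moreover $\varinjlim_m\Hom(P/I^mP,J)=\Gamma_IE$. Hence $\varinjlim_m\Hom(Y_m,J)$ is a shift of $K\otimes\Cone(\Gamma_IE\to E)$, which is acyclic by Lemma \ref{lem-inj}. Taking cohomology,
\[
\varinjlim\nolimits_m\Hom(H^jY_m,J)=0\qquad\text{for all }j.
\]
Given $j$ and $n$, choose $J$ to contain $H^jY_n$. The inclusion $H^jY_n\to J$ vanishes in the direct limit, so $H^jY_m\to H^jY_n$ is zero for all large $m$. Therefore $1-s$ is bijective on $\prod_nH^jY_n$: its inverse is $1+s+s^2+\cdots$, a finite sum in each coordinate. By (\ref{eqn-milnor}), $\varprojlim Y_n$ is acyclic.
\end{proof}

The next result is needed only for the corollaries in Section 3. It uses Grothendieck's theorem that all ideals of noetherian rings are weakly proregular (\cite{Gr}; see \cite[Theorem 4.34]{PSY}). The proof is Shaul's argument for \cite[Theorem 0.3]{Sh1}, with the passage through completed rings removed.

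\begin{prop}\label{prop-wpr}
Let $A$ be a noetherian ring which is flat over $\k$, and let $\a\subseteq A$ be an ideal. If $A/\a$ is essentially of finite type over $\k$, or if $\k$ is a field, then $\a^e=\a\otimes_\k A+A\otimes_\k\a$ is weakly proregular in $R=A\otimes_\k A$.
\end{prop}
\begin{proof}
Write $C=C''\otimes C'$, where $C'$ and $C''$ are formed from generators of $\a$ in the first and the second factor. Let $J$ be an injective $R$-module. Put $R_n=(A/\a^n)\otimes_\k A$ and $J_n=\Hom(R_n,J)$, an injective $R_n$-module. By flatness, $J$ is injective over the first factor $A$, so $\varinjlim J_n\to C'\otimes J$ is a quasi-isomorphism. It remains to see that $H^j(C''\otimes J_n)=0$ for $j>0$.

In the first case $R_1$ is essentially of finite type over $A$, hence noetherian. Then $R_n$ is noetherian too, being a finite extension of finitely generated $R_1$-modules. In the second case $R_n$ is flat over the second factor $A$, so $J_n$ is injective over that noetherian ring. Either way Grothendieck's theorem applies.
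\end{proof}

The completion of a ring at a finitely generated ideal with noetherian quotient ring is noetherian \cite[Tag 05GH]{St}. Thus the hypotheses of \cite[Theorem 0.3]{Sh1} force $A$ to be noetherian, and that theorem is a case of the proposition.

\section{Completion over differential graded algebras}

Keep $R$, $I$ and $K$ as in the beginning of Section 1. Let $S$ be a DG $R$-algebra, and put $\wh S=\Lambda_IS$. An object of $\D(S)$ is called null, and a morphism is called a Koszul equivalence, if it is so over $R$.

\begin{dfn}
An object $Y\in\D(S)$ is \textbf{local} if $\Hom_{\D(S)}(N,Y)=0$ for every null $N\in\D(S)$.
\end{dfn}

If $Y$ is local, then $\Hom_{\D(S)}(-,Y)$ turns Koszul equivalences into bijections. Local objects are closed under shifts, cones, products and direct summands.

\begin{lem}\label{lem-local}
For every DG $S$-module $P$, the completion $\Lambda_IP$ is local both in $\D(S)$ and in $\D(\wh S)$.
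\end{lem}
\begin{proof}
Let $\D$ be either category. For any DG-module $Y$ and any null $N$,
\[
\Hom_\D(N,K\otimes Y)\cong\Hom_\D(K^\vee\otimes N,Y)=0,
\]
so $K\otimes Y$ is local. If $IY=0$, then $Y$ is a direct summand of $K\otimes Y$, so $Y$ is local. Hence $P/I^nP$, a finite extension of the DG $\wh S$-modules $I^iP/I^{i+1}P$, is local. By (\ref{eqn-milnor}), so is $\Lambda_IP$.
\end{proof}

\begin{prop}\label{prop-univ}
Suppose that $I$ is weakly proregular and that $S$ is K-flat over $R$.
\begin{enumerate}
\item For $X\in\D(S)$, the map $\tau_X:X\to\LL_IX$ is a Koszul equivalence with local target. If $f:X\to Y$ is any Koszul equivalence with local target, there is a unique morphism $g:\LL_IX\to Y$ with $g\tau_X=f$, and $g$ is an isomorphism.
\item For $T\in\D(\wh S)$, the multiplication map $\mu_T:\wh S\lot_ST\to T$ is a Koszul equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
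(1) A K-projective DG $S$-module $P$ is K-flat over $R$, since $W\otimes P=(W\otimes S)\otimes_SP$ for every complex $W$. So the first claim follows from Proposition \ref{prop-koszul} and Lemma \ref{lem-local}. By locality, each of $f$ and $\tau_X$ factors uniquely through the other, and uniquely through itself. This gives the second claim.

(2) By Proposition \ref{prop-koszul}, $K\otimes S\to K\otimes\wh S$ is a quasi-isomorphism. Applying $-\lot_ST$ shows that the unit $\eta:T\to\wh S\lot_ST$ is a Koszul equivalence. Since $\mu_T\eta=1_T$ in $\D(S)$, so is $\mu_T$.
\end{proof}

Under these hypotheses, part (1) with $f=1_X$ shows that the local objects are exactly the cohomologically complete ones.

\section{Derived adic Hochschild cohomology}

The enveloping algebra plays no special role, so we first prove a statement about an arbitrary DG-algebra.

\begin{thm}\label{thm-general}
Let $I\subseteq R$ be weakly proregular, let $B$ be a DG $R$-algebra which is K-flat over $R$, and put $\wh B=\Lambda_IB$. Let $\wh B\to A$ be a DG-algebra map to a ring in which $\a=IA$ is weakly proregular. Then there is an isomorphism
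\[
\LL_\a\RHom_B(A,X)\cong\RHom_{\wh B}(A,\LL_IX)
\]
of cohomologically complete objects of $\D(A)$, natural in $X\in\D(B)$.
\end{thm}
\begin{proof}
Put $Y=\LL_IX$. It is local in $\D(\wh B)$ by Lemma \ref{lem-local}. For $T\in\D(A)$ there are natural bijections
\begin{equation}\label{eqn-chain}
\begin{aligned}
\Hom_{\D(A)}\bigl(T,\RHom_{\wh B}(A,Y)\bigr)
&\cong\Hom_{\D(\wh B)}(T,Y)\\
&\cong\Hom_{\D(\wh B)}(\wh B\lot_BT,Y)\\
&\cong\Hom_{\D(B)}(T,Y)\\
&\cong\Hom_{\D(A)}\bigl(T,\RHom_B(A,Y)\bigr).
\end{aligned}
\end{equation}
The second is composition with the Koszul equivalence $\mu_T$ of Proposition \ref{prop-univ}(2), and the others are adjunctions. By Yoneda's lemma, $\RHom_{\wh B}(A,Y)\cong\RHom_B(A,Y)$ in $\D(A)$. This object is local, because $\Hom_{\D(\wh B)}(T,Y)=0$ when $T$ is null.

As $K$ is finite free, $K\otimes-$ commutes with $\RHom_B(A,-)$. Hence $\tau_X$ induces a Koszul equivalence
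\[
\RHom_B(A,X)\to\RHom_B(A,Y)\cong\RHom_{\wh B}(A,Y)
\]
with local target. Now apply Proposition \ref{prop-univ}(1) with $(A,\a,A)$ in place of $(R,I,S)$. The notions of null and local object in $\D(A)$ are unchanged, since $A\otimes K$ is the Koszul complex on a set of generators of $\a$. We obtain the required isomorphism. It is natural in $X$, because a morphism from $\LL_\a Z$ to a local object is determined by its composite with $\tau_Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $B=\wt A\otimes_\k\wt A$ and $R=B^0=\wt A^0\otimes_\k\wt A^0$. Then
\[
B\cong(\wt A\otimes_\k\wt A^0)\otimes_R(\wt A^0\otimes_\k\wt A).
\]
Both factors are base changes to $R$ of the K-flat $\wt A^0$-complex $\wt A$, so $B$ is K-flat over $R$. Since $IA=\a$ and $A$ is complete, the map $B\to A$ extends to $\Lambda_IB\to\Lambda_\a A=A$. Apply Theorem \ref{thm-general} to $X=M\lot_\k N$.
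\end{proof}

We turn to the applications given in \cite[Corollaries 0.6 and 0.7]{Sh1}.

\begin{cor}\label{cor-noeth}
Let $\k\to\wt A\to A$ be an internally flat K-flat resolution, with $\k$ and $\wt A^0$ noetherian and $\wt A^0$ flat over $\k$. Let $\wt\a\subseteq\wt A^0$ be an ideal such that $\wt A^0/\wt\a$ is essentially of finite type over $\k$ and $A$ is complete with respect to $\a=\wt\a A$. Then the isomorphism of Theorem \ref{thm-main} holds for $I=\wt\a^e$, and the ring $\Lambda_I(\wt A\otimes_\k\wt A)^0$ is noetherian.
\end{cor}
\begin{proof}
The ring $A=H^0(\wt A)$ is noetherian, so $\a$ is weakly proregular. So is $I$, by Proposition \ref{prop-wpr}. The last claim holds because the quotient by $I$ is the noetherian ring $(\wt A^0/\wt\a)\otimes_\k(\wt A^0/\wt\a)$.
\end{proof}

\begin{cor}\label{cor-field}
Let $A$ be a noetherian algebra over a field $\k$, complete with respect to an ideal $\a$. Put $B=A\otimes_\k A$ and $\wh B=\Lambda_{\a^e}B$. Let $M$ be a bounded complex of $A$-modules with $\a$-adically complete cohomology, for instance a finitely generated module. Then $\opn{Ext}^n_B(A,M)\cong\opn{Ext}^n_{\wh B}(A,M)$ for all $n$.
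\end{cor}
\begin{proof}
The ideal $\a^e$ is weakly proregular by Proposition \ref{prop-wpr}. Each $H^jM$ is its own $\a^e$-adic completion, so it is local in $\D(\wh B)$ by Lemma \ref{lem-local}. Hence $M$ is local. The chain (\ref{eqn-chain}) holds for every local $Y$; take $Y=M[n]$ and $T=A$.
\end{proof}

\begin{rem}
Internal flatness is not listed among the hypotheses of \cite[Corollary 0.6]{Sh1}, although the proof there invokes Theorem \ref{thm-main}. It cannot be omitted. Let $\k$ be a field, $A=\k[[t]]$, $\a=(t)$ and $Q=\k((t))$. Let $\wt A$ be the trivial square-zero extension of $A$ by the acyclic complex $A\to Q\to Q/A$, placed in degrees $-3,-2,-1$. Take $B=\wt A\otimes_\k\wt A$, $I=\a^e$ and $M=N=A$, so that $M\lot_\k N\cong B$.

Completion kills every summand of $B$ that involves $Q$ or $Q/A$. So $\wh B$ is the exterior algebra over $\wh R=\k[[t_1,t_2]]$ on two generators of degree $-3$, with zero differential, and $\wh B\cong\Hom_{\wh R}(\wh B,\wh R)[6]$. The right side of the formula is therefore $\RHom_{\wh R}(A,\wh R)[6]\cong A[5]$. The left side is $A[-1]$, by Theorem \ref{thm-main} for the trivial resolution.
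\end{rem}

\section{Torsion and derived adic Hochschild homology}

One more observation extends the method to derived torsion. With $R$, $I$ and $S$ as in Section 2, call an object of $\D(S)$ \textbf{torsion} if its cohomology is $I$-torsion.

\begin{lem}\label{lem-iso}
A Koszul equivalence between two local objects, or between two torsion objects, is an isomorphism.
\end{lem}
\begin{proof}
Its cone $N$ is null. If $N$ is also local, then $1_N=0$. Suppose $N$ is torsion, and let $N_i$ be its tensor product with the Koszul complex on $a_1,\dots,a_i$. Each $N_i$ is torsion, and $N_r$ is acyclic. If $N_i$ is acyclic, then $a_i$ acts bijectively on the $I$-torsion module $H(N_{i-1})$, which must vanish. By descending induction $N_0=N$ is acyclic.
\end{proof}

For $R=S^0$, the next statement is \cite[Theorem 0.4]{Sh1}. We write $\sigma_X:\RG_IX\to X$ for the canonical map.

\begin{thm}\label{thm-mgm}
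Suppose that $I$ is weakly proregular and that $S$ is K-flat over $R$. Let $X,Y\in\D(S)$.
\begin{enumerate}
\item There are natural isomorphisms $\RG_IX\cong C\otimes X$ and $\LL_IX\cong\Hom(\Tel,X)$ in $\D(S)$.
\item The maps $\RG_I(\tau_X)$ and $\LL_I(\sigma_X)$ are isomorphisms.
\item The following maps, induced by $\sigma$ and $\tau$, are isomorphisms:
\begin{multline*}
\RHom_S(\RG_IX,\RG_IY)\to\RHom_S(\RG_IX,Y)\to\RHom_S(\RG_IX,\LL_IY)\\
\leftarrow\RHom_S(X,\LL_IY)\leftarrow\RHom_S(\LL_IX,\LL_IY).
\end{multline*}
\end{enumerate}
\end{thm}
\begin{proof}
Since $S$ is K-flat, a K-injective DG $S$-module is K-injective over $R$. So Lemma \ref{lem-inj} gives the first isomorphism of (1), and shows that $\sigma_X$ is a Koszul equivalence with torsion source. By naturality of $\sigma$ and $\tau$, both $\RG_I$ and $\LL_I$ preserve Koszul equivalences. Now (2) follows from Lemma \ref{lem-iso}.

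If $N$ is null, so is $N\lot_SX$. Then $C\otimes(N\lot_SX)$ is null and torsion, hence zero. By adjunction, $\RHom_S(X,Y)$ is local whenever $Y$ is, and $\RHom_S(\RG_IX,Y)$ is always local. Also, $\RHom_S$ preserves Koszul equivalences in each variable, because $K$ is finite free and $K^\vee\cong K[-r]$. Thus the maps in (3) are Koszul equivalences between local objects, and hence isomorphisms. Finally, the map
\[
X\to\RHom_S(\RG_IS,X)\cong\Hom(\Tel,X)
\]
induced by $\sigma_S$ is a Koszul equivalence with local target, so Proposition \ref{prop-univ}(1) completes the proof of (1).
\end{proof}

\begin{thm}\label{thm-homology}
Under the hypotheses of Theorem \ref{thm-general}, there is an isomorphism
\[
\RG_\a(A\lot_BX)\cong A\lot_{\wh B}\RG_IX
\]
in $\D(A)$, natural in $X\in\D(B)$.
\end{thm}
\begin{proof}
Put $Z=\RG_IX\in\D(\wh B)$. Over $B$ we have $Z\cong C\otimes X$, so both $Z$ and $\wh B\lot_BZ$ are torsion. By Proposition \ref{prop-univ}(2) and Lemma \ref{lem-iso}, $\mu_Z$ is an isomorphism in $\D(\wh B)$. Hence
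\[
A\lot_{\wh B}Z\cong A\lot_BZ\cong C\otimes(A\lot_BX)\cong\RG_\a(A\lot_BX),
\]
the last step being Theorem \ref{thm-mgm}(1) over $A$.
\end{proof}

Taking $B=\wt A\otimes_\k\wt A$ and $X=\RHom_\k(M,N)$ gives the formula for derived Hochschild homology in \cite[Theorem 0.8]{Sh1}.

\begin{thebibliography}{AILN}

\bibitem[AJL]{AJL} L. Alonso Tarr\'io, A. Jerem\'ias L\'opez and J. Lipman, \emph{Local homology and cohomology on schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 1--39.

\bibitem[AILN]{AILN} L. Avramov, S. Iyengar, J. Lipman and S. Nayak, \emph{Reduction of derived Hochschild functors over commutative algebras and schemes}, Adv. Math. \textbf{223} (2010), 735--772.

\bibitem[Bo]{Bo} A. K. Bousfield, \emph{The localization of spectra with respect to homology}, Topology \textbf{18} (1979), 257--281.

\bibitem[DG]{DG} W. G. Dwyer and J. P. C. Greenlees, \emph{Complete modules and torsion modules}, Amer. J. Math. \textbf{124} (2002), 199--220.

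\bibitem[GM1]{GM1} J. P. C. Greenlees and J. P. May, \emph{Derived functors of $I$-adic completion and local homology}, J. Algebra \textbf{149} (1992), 438--453.

\bibitem[GM2]{GM2} J. P. C. Greenlees and J. P. May, \emph{Completions in algebra and topology}, in: Handbook of Algebraic Topology, North-Holland, 1995, 255--276.

\bibitem[Gr]{Gr} A. Grothendieck, \emph{Local Cohomology} (notes by R. Hartshorne), Lecture Notes in Math. \textbf{41}, Springer, 1967.

\bibitem[Ke]{Ke} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem[PW]{PW} L. Pol and J. Williamson, \emph{The homotopy theory of complete modules}, J. Algebra \textbf{594} (2022); arXiv:2011.06989.

\bibitem[PSY]{PSY} M. Porta, L. Shaul and A. Yekutieli, \emph{On the homology of completion and torsion}, Algebr. Represent. Theory \textbf{17} (2014), 31--67; arXiv:1010.4386.

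\bibitem[Sh1]{Sh1} L. Shaul, \emph{Derived Hochschild functors over commutative adic algebras}, arXiv:1307.5658.

\bibitem[Sh2]{Sh2} L. Shaul, \emph{Hochschild cohomology commutes with adic completion}, Algebra Number Theory \textbf{10} (2016); arXiv:1505.04172.

\bibitem[Sh3]{Sh3} L. Shaul, \emph{Adic reduction to the diagonal and a relation between cofiniteness and derived completion}, Proc. Amer. Math. Soc. \textbf{145} (2017); arXiv:1602.03874.

\bibitem[Sh4]{Sh4} L. Shaul, \emph{Completion and torsion over commutative DG rings}, Israel J. Math. \textbf{232} (2019); arXiv:1605.07447.

\bibitem[Sp]{Sp} N. Spaltenstein, \emph{Resolutions of unbounded complexes}, Compositio Math. \textbf{65} (1988), 121--154.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\bibitem[Ye]{Ye} A. Yekutieli, \emph{Derived complete complexes at weakly proregular ideals}, arXiv:2309.01687.

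\end{thebibliography}

\end{document}
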